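\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Characters of parabolic subgroups and Dade's conjecture\\
for symplectic and orthogonal groups in characteristic two}
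\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the alternating sum, over the parabolic subgroups of a finite
symplectic or orthogonal group of characteristic two, of the number of
irreducible characters of a given defect. The sum satisfies a recursion
indexed by partitions. The nonspecial partitions contribute nothing, and the
special ones match Lusztig's families of unipotent characters. This proves
Dade's ordinary conjecture at the prime $2$ for $\Sp_{2n}(2^f)$, $n\ge3$,
and $\Omega^\pm_{2n}(2^f)$, $n\ge4$. The argument also controls
automorphisms and the obstructions to extending characters. It shows that
these groups, with the possible exceptions of $\Sp_6(2)$ and
$\Omega_8^+(2^f)$, satisfy Sp\"ath's inductive condition for Dade's
conjecture at the prime $2$.
\end{abstract}

\section{Introduction}
The irreducible characters of a finite reductive group were classified by
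Lusztig \cite{L77,L84}. There is no comparable theory for its parabolic
subgroups. Murray \cite{Mu} showed that the conjugacy classes of maximal
parabolic subgroups of $\GL_n(q)$ already lead to matrix problems of infinite
type when $n\ge12$. Evseev \cite{Ev} showed that counting their unipotent
classes is at least as hard as counting the classes of the unitriangular
groups.

Dade's conjecture \cite{Da} nevertheless predicts an exact relation among the
character degrees of parabolic subgroups. The \emph{defect} $d(\chi)$ of
$\chi\in\Irr(K)$ is defined by $p^{d(\chi)}=(|K|/\chi(1))_p$. Let $k_d(K)$ be
the number of irreducible characters of defect $d$. For a simple group of Lie
type in characteristic $p$, with standard parabolic subgroups $P_J$, the
ordinary form of the conjecture says that
\begin{equation}\label{E-dade}
\sum_J(-1)^{|J|}k_d(P_J)=0\qquad\text{for all }d>0.
\end{equation}
Sp\"ath \cite{S17} reduced Dade's projective conjecture for all finite groups
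to an \emph{inductive condition} on simple groups. This asks that their
covering groups satisfy her Character Triple Conjecture, which refines
\eqref{E-dade} by automorphisms and Clifford theory.

In the defining characteristic, Dade's conjecture was proved for $\GL_n(q)$ by
Olsson and Uno \cite{OU}, for $\SL_n(q)$ by Sukizaki \cite{Su}, and for
$\GU_n(q)$ by Ku \cite{Ku}. Several families of small rank, among them
$\Sp_4(2^f)$ \cite{AHH} and the Ree groups ${}^2F_4$ \cite{HH}, have been
handled using character tables of the parabolic subgroups. The sum of
\eqref{E-dade} over all $d$ is a form of Alperin's weight conjecture
\cite{KR}. That is known for these groups \cite{Ca}, and a proof for all
finite groups has been announced \cite{OA}. The case of maximal $d$ is a form
of the Alperin--McKay conjecture, and is also known \cite{S13}. Neither
result separates the intermediate defects.

In this paper we prove \eqref{E-dade} for the symplectic and orthogonal groups
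of characteristic two, in every rank. We also prove the inductive condition
for $\Sp_{2n}(2^f)$ with $n\ge3$ and for $\Omega^\pm_{2n}(2^f)$ with $n\ge4$,
except for $\Sp_6(2)$ and $\Omega^+_8(2^f)$. We know of no earlier result for
these groups in unbounded rank. The prime $2$ is bad for them, and this shows
in several ways. Characters of unipotent radicals need not have degree a
power of $q$, the commutator forms that we meet can be degenerate, and
characters of Heisenberg groups need not extend to their stabilizers.

We never classify the characters of a parabolic subgroup. Most of them are
cancelled by the following familiar principle. Write $\eu$ for the Euler
characteristic with compact supports, so that an open $d$-cell counts
$(-1)^d$. For a function $\varphi$ on $X$ with finitely many values, put
$\int_X\varphi=\sum_a a\cdot\eu(\varphi^{-1}(a))$.

\begin{lemma}\label{L-cancel}
Let a finite group $H$ act semialgebraically on $X$, and let $\varphi$ be a
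function from the subgroups of $H$ to an abelian group. Then
$\int_{x\in X}\varphi(H_x)$ depends only on the numbers $\eu(X^K)$ for
$K\le H$. It is zero if they all are.
\end{lemma}
\noindent Indeed, M\"obius inversion expresses $\eu\{x:H_x=K\}$ linearly in
these numbers.

Our starting point is the analogue of \eqref{E-dade} in which only characters
inflated from Levi complements are counted. In Section~\ref{S-filt} we write
it as an integral over the cone on the building, and use the lemma to
concentrate the integral at finitely many ``semistable pairs''. One of these
contributes Dade's sum. We find the stabilizers of the others in
Section~\ref{S-stab}, and the characters of their unipotent radicals in
Section~\ref{S-unip}. The result is a recursion for Dade's sum. In
Section~\ref{S-levi} we evaluate the Levi sum directly, and in
Section~\ref{S-solve} we solve the recursion. The conjectures of Dade and
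Sp\"ath are deduced in Section~\ref{S-dade}. Section~\ref{S-sp4} compares our
formulas with the character table of $\Sp_4(q)$.

Several of the tools have older sources. Cancellation by contractibility is
used in \cite{KR,Ku,TW}. Semistability is that of Kempf \cite{Ke} and
Hesselink, and nondegeneracy conditions like those of Lemma~\ref{L-ss} occur
in the theory of nilpotent pieces \cite{CP,L10}. The characters in
Section~\ref{S-unip} are those underlying Kawanaka's generalized
Gelfand--Graev representations \cite{Ka}. The connection between special
orbits and nondegeneracy in bad characteristic was observed by Geck
\cite{Ge}.

\section{Notation}\label{S-nota}
Throughout, $k=\F_q$ with $q=2^f$, and defects are taken at $p=2$. The
character $\psi(a)=(-1)^{\Tr_{k/\F_2}(a)}$ of $k$ is invariant under field
automorphisms.

A \emph{space} $V$ is a $k$-vector space of dimension $2n$ with a
nondegenerate alternating form $\ip{\,}{}$. In the \emph{symplectic case}
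there is no further structure. In the \emph{orthogonal case} the form is the
polar form of a given quadratic form $Q$, of type $\ep(V)=\pm1$. A subspace
is \emph{singular} if the given forms vanish on it. A \emph{flag} $\sigma$ is
a chain, possibly empty, of $|\sigma|$ nonzero singular subspaces. A quadratic
form in any dimension is \emph{nonsingular} if it has no nontrivial zero on
the radical of its polar form. This radical is then zero in even dimension and
a line in odd dimension.

Let $G=G(V)$ be the isometry group. Let $\wh G=\wh G(V)$ be the group of pairs
$(g,i)$, where $i\in\Z/2f\Z$ and $g$ is an isometry that is semilinear for
$a\mapsto a^{2^i}$. The map $\iota(g,i)=i$ is onto, with kernel $G$. In the
orthogonal case with $V\ne0$, the pair $(g,i)$ acts on $V\otimes\F_{q^2}$ and
permutes the two families of maximal singular subspaces. This defines
$\delta:\wh G\to\{\pm1\}$, and $\Omega(V)=G\cap\ker\delta$. The sign $\delta$
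is multiplicative in orthogonal sums. If an element stabilizes a singular
subspace $A$, its sign is that of its action on $A^\perp/A$. In the
symplectic case, and for $V=0$, we put $\delta=1$.

A \emph{marked group} is a finite group $\wh K$ with homomorphisms $\iota$ to
$\Z/2f\Z$ and $\delta$ to $\{\pm1\}$. We always write $K=\ker\iota$. The
\emph{product} of marked groups is their fibre product over $\iota$, with the
product of the signs $\delta$.

Fix $\ell\in\Z/2f\Z$. We define four functions of $\chi\in\Irr(K)$. All are
zero if $\ell\notin\iota(\wh K)$. Otherwise choose $g$ with $\iota(g)=\ell$,
and let $\Phi_1,\Phi_2,\Phi_3$ be the indicator functions of the conditions
$$\chi^g=\chi,\qquad \chi^g=\chi\delta,\qquad \chi^g=\chi=\chi\delta .$$
Put $\Phi_4(\chi)=0$ unless $\Phi_3(\chi)=1$. In that case let $\rho$ afford
$\chi$, and choose $I$ and $J$ with $I\rho(a)I^{-1}=\rho(gag^{-1})$ and
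$J\rho(a)J^{-1}=\delta(a)\rho(a)$ for all $a\in K$. Put
$$\Phi_4(\chi)=\delta(g)\,IJI^{-1}J^{-1}\in\{\pm1\}.$$
None of these functions depends on the choices. They all coincide if
$\delta=1$. For a fixed $\Phi$ among them, and an indeterminate $T$, define
$$z(\wh K)=\sum_{\chi\in\Irr(K)}\Phi(\chi)\,T^{d(\chi)} .$$
We write $z(\wh K\,|\,\mathcal W)$ for the part of the sum lying over a set
$\mathcal W$ of characters of a normal subgroup. We use three rules, in which
$N\trianglelefteq\wh K$ is contained in $K\cap\ker\delta$.
\begin{itemize}
\item[(Z1)] The function $z$ is multiplicative on products of marked groups.
\item[(Z2)] If $\mathcal W\subseteq\Irr(N)$ is $\wh K$-stable, then
$|K|\,z(\wh K\,|\,\mathcal W)=\sum_{\omega\in\mathcal W}|K_\omega|\,
z(\wh K_\omega\,|\,\omega)$.
\item[(Z3)] If $\wh K=\wh R\ltimes N$ and $\omega\in\Irr(N)$ extends to
$\wh K$, then $z(\wh K\,|\,\omega)=T^{d(\omega)}z(\wh R)$.
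\end{itemize}
These follow from tensor products, the Clifford correspondence and Gallagher's
theorem \cite[4.21, 6.11, 6.17]{Is}, with the operators $I$ and $J$ tensored
or induced along with the representations.

Let $U_\sigma$ be the unipotent radical of the flag stabilizer $G_\sigma$. It
consists of the elements acting trivially on the factors of the chain formed
by the members of $\sigma$ and their perpendicular spaces. The two sums to be
compared run over all flags:
$$D(V)=\sum_\sigma(-1)^{|\sigma|}\frac{z(\wh G_\sigma)}{|G:G_\sigma|},\qquad
M(V)=\sum_\sigma(-1)^{|\sigma|}
\frac{z(\wh G_\sigma\,|\,1_{U_\sigma})}{|G:G_\sigma|}.$$
In the orthogonal case a \emph{test} is a choice of $\Phi$ and of
$\kappa\in\{0,1\}$. We put
$$D_n=\sum_V\ep(V)^\kappa D(V),\qquad M_n=\sum_V\ep(V)^\kappa M(V),$$
summed over the isometry classes of dimension $2n$. The test $(\Phi_1,0)$ is
\emph{principal}. In the symplectic case we use only the principal test, and
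$D_n=D(V)$, $M_n=M(V)$.

\section{Filtrations}\label{S-filt}
Consider gradings $V=\bigoplus_{s\in\R}V_s$ in which $V_s\perp V_{s'}$ unless
$s+s'=0$, and $V_s$ is singular for $s\neq0$. A \emph{filtration} $\la$ is a
family $V^{\ge s}=\bigoplus_{s'\ge s}V_{s'}$ obtained from such a grading. It
amounts to a flag $\sigma$ together with weights
$s_1>\dots>s_{|\sigma|}>0$. So the set $\B(V)$ of filtrations is the cone over
the complex of flags, which is a spherical building, possibly not thick. We
give $\B(V)$ its usual CAT(0) metric \cite{AB}. Any two filtrations lie in a
common apartment, a Euclidean space in which the weights of half of a
hyperbolic frame are orthonormal coordinates.

For $r>0$ let
$$U_\la^{\ge r}=\{g\in G:(g-1)V^{\ge s}\subseteq V^{\ge s+r}\text{ for all }s\},$$
and for $r\ge0$ let $U_\la^{>r}=\bigcup_{r'>r}U_\la^{\ge r'}$. Thus
$U=U_\la^{>0}$ is the unipotent radical of $G_\la$. We have
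$\wh G_\la=\wh L\ltimes U$, where $\wh L$ is the stabilizer of a chosen
grading.

Identify $v\otimes w$ with the endomorphism $v\ip{w}{\cdot}$, and put
$v\cdot w=v\otimes w+w\otimes v$. Let $\g$ be spanned by all $v\cdot w$,
together with all $v\otimes v$ in the symplectic case. The map $g\mapsto g-1$
identifies $U_\la^{\ge r}/U_\la^{>r}$ with the homogeneous part $\g_r$. Hence
the characters of $U_\la^{\ge2}/U_\la^{>2}$ are the functions $\psi e$ for
$e\in\g_2^*$. Given $e$, define an operator $x$ of degree $-2$ and, in the
symplectic case, a quadratic form $E$ on $V_1$ by
$$\ip{xv}{w}=e(v\cdot w),\qquad E(v)=e(v\otimes v).$$
Here $e$ is extended by zero to the other degrees. The operator $x$ is
self-adjoint, and $\ip{xv}{v}=0$.

A subspace $A$ is \emph{admissible} if it is graded, singular and $x$-stable,
and in the symplectic case $E(A_1)=0$. Its \emph{degree} is
$\deg A=\sum_s s\dim A_s$. The pair $(\la,e)$ is \emph{semistable} if no
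admissible subspace has positive degree.

Let $\B_\la$ be the CAT(0) space of filtrations $\mu$ of $V$ by graded
subspaces. The inner product $(\mu,\la)$ is linear on each apartment of
$\B_\la$. Let $C(\la,e)$ be the set of $\mu\in\B_\la$ such that
$(\mu,\la)\ge0$ and $e$ vanishes on the part of $\g_2$ of positive
$\mu$-weight. It meets each apartment in an intersection of closed
half-spaces, so it is a closed convex cone. By the description of $\g$, the
condition on $e$ says that the members $A^{(1)},A^{(2)},\dots$ of the flag of
$\mu$ are admissible. Moreover $(\mu,\la)$ is a linear combination of the
numbers $\deg A^{(i)}$ with positive coefficients.

\begin{proposition}\label{P-local}
Write $\wh R$ for the stabilizer of $e$ in $\wh L$. Then
\begin{equation}\label{E-local}
M(V)=\sum_{(\la,e)}\ \int_{\mu\in C(\la,e)}
\frac{z(\wh R_\mu U\,|\,\psi e)}{|R:R_\mu|},
\end{equation}
where the sum is over the $G$-orbits of semistable pairs.
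\end{proposition}
\begin{proof}
Put $\varphi(\la)=z(\wh G_\la\,|\,1_{U_\la^{>2}})/|G:G_\la|$. We first show
that $\int_{\B(V)}\varphi=M(V)$. Fix a flag $\sigma$ and
$\chi\in\Irr(G_\sigma)$. Consider the set of $\la$ with flag $\sigma$ such
that $U_\la^{>2}\le\ker\chi$. If $U_\sigma\le\ker\chi$, this is an open cone
of dimension $|\sigma|$. Otherwise it meets every ray of that cone in an
interval $(0,c]$, and so has Euler characteristic zero. This proves the
claim.

Subdivide each open cone by the hyperplanes on which two of the numbers
$0,\pm s_i$ differ by $2$. Then $\varphi$ is constant on each relatively open
cell. Group the cells according to the point $\la$ of their closure that is
nearest to the origin. The filtrations near $\la$ are those of the form
$\la+\epsilon\mu$, with $\mu\in\B_\la$ and $\epsilon>0$ small. So the cells
whose closure contains $\la$ correspond to relatively open convex cones, of
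the same dimensions, which partition $\B_\la$. A cell has nearest point $\la$
exactly when $(\mu,\la)\ge0$ throughout its cone. Any other cone meets
$\{(\mu,\la)\ge0\}$ in a set of Euler characteristic zero. Hence
$$M(V)=\sum_{\la\in\B(V)}\ \int_{\mu\in\B_\la,\ (\mu,\la)\ge0}
\varphi(\la+\epsilon\mu).$$

The stabilizer of $\la+\epsilon\mu$ is $\wh L_\mu U$. The group
$U^{>2}_{\la+\epsilon\mu}$ is the preimage in $U_\la^{\ge2}$ of the part of
$\g_2$ of positive $\mu$-weight. Applying (Z2) to $U_\la^{\ge2}$ now gives
\eqref{E-local}, with the sum taken over all orbits of pairs.

Suppose that $(\la,e)$ is not semistable, and write $C=C(\la,e)$. The closed
convex set $\{\mu\in C:(\mu,\la)=1\}$ is nonempty. Its point $\mu_0$ nearest
to the origin is fixed by $\wh R$. A geodesic from a nonzero point of $C$ to
$\mu_0$ avoids the origin, since $(\cdot,\la)$ is positive on it after the
initial point. So $C^K\setminus\{0\}$ is contractible for every $K\le\wh R$.
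Thus $C^K$ is a cone over a compact contractible set, and $\eu(C^K)=0$. The
term vanishes by Lemma~\ref{L-cancel}.
\end{proof}

The term of \eqref{E-local} with $\la=0$ is $D(V)$.

\section{Stabilizers of semistable pairs}\label{S-stab}
Call an integer $j$ \emph{quadratic} if it is even in the orthogonal case, or
odd in the symplectic case. Call the other integers \emph{alternating}. For an
integer $j\ge0$, the form $\beta_j(v,w)=\ip{x^jv}{w}$ on $V_j$ is alternating.
If $j$ is quadratic, it is the polar form of
$$Q_j(v)=Q(x^{j/2}v)\quad\text{or}\quad Q_j(v)=E(x^{(j-1)/2}v)$$
respectively. The map $x:V_{j+2}\to V_j$ preserves these forms. Put
$$N_j=\{v\in V_j:x^{j+1}v=0\}.$$
This is the perpendicular space of $xV_{j+2}$ under $\beta_j$.

\begin{lemma}\label{L-ss}
A pair $(\la,e)$ is semistable if, and only if, its weights are integers,
$\beta_j$ is nondegenerate for all alternating $j\ge0$, and $Q_j$ is
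nonsingular for all quadratic $j\ge0$. In this case
$$C(\la,e)=\prod_{j\ge0}\B(N_j),$$
where $\B(N_j)$ is the cone over the flags of singular subspaces of $N_j$.
\end{lemma}
\begin{proof}
Suppose the pair is semistable, and let $s\notin\Z$. The sum of the $V_{s'}$
with $s'\in s+2\Z$ is a direct sum of graded Jordan strings for $x$, each of
them admissible. The same holds for $-s$, and the two sums have opposite
degrees. So every such string has degree zero. But a string of degree zero has
integer weights. Hence $V_s=0$. Next, suppose that $0\ne v\in V_j$ satisfies
$x^jv=0$, and also $Q_j(v)=0$ if $j$ is quadratic. Then $v,xv,\dots$ span an
admissible subspace of positive degree. So the conditions are necessary.

Assume the conditions, and let $A$ be admissible. Then $A_j$ is singular for
the forms on $V_j$, so $x^j:A_j\to A_{-j}$ is injective. Thus $\deg A\le0$,
with equality exactly when $A_{-j}=x^jA_j$ for all $j>0$.

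If equality holds, then $x^{j+1}A_j\subseteq x^{j+2}A_{j+2}$, which gives
$A_j=xA_{j+2}\oplus(A\cap N_j)$. So $A$ is generated under $x$ by the singular
subspaces $A\cap N_j$. Conversely, since $N_j\perp xV_{j+2}$, any family of
singular subspaces of the $N_j$ generates an admissible subspace with
$A_{-j}=x^jA_j$. The two constructions are inverse and preserve inclusions.
As $C(\la,e)$ consists of the filtrations whose flags have admissible members
of degree zero, the last claim follows.
\end{proof}

To a semistable pair we attach the partition $\pi$ of $2n$ in which the part
$j+1$ occurs $\dim V_j-\dim V_{j+2}$ times. The parts $j+1$ with $j$
alternating will be called \emph{paired}, since they occur with even
multiplicity. The other parts are \emph{unpaired}.

Powers of $x$ embed the spaces $V_j$, for quadratic $j\ge0$, as a decreasing
chain of nonsingular subspaces $W_j$ of $(V_0,Q)$ or $(V_1,E)$. Suppose that
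$W_j$ and $W_{j+2}$ have odd dimension and different radicals. These two lines
span the radical of $N_j$, which therefore contains a unique singular line
$A_0$. The maps $A\mapsto A+A_0\mapsto A_0$ contract the poset of nonzero
singular subspaces of $N_j$ equivariantly. By Lemma~\ref{L-cancel}, the pair
contributes nothing to \eqref{E-local}. We call a semistable pair
\emph{reduced} if there is no such $j$.

Take a reduced pair. We have $L=G(V_0)\times\prod_{j>0}\GL(V_j)$, and $e$
consists of the injections $x:V_{j+2}\to V_j$ for $j\ge0$ and a form on $V_1$.
So giving the pair up to isometry is the same as giving the two chains of
subspaces in $V_0$ and $V_1$ up to isometry, and $R$ is the product of their
isometry groups. The chain with alternating indices is determined by $\pi$,
and has group $\prod\Sp(N_j)$.

Cut the chain $(W_j)$ at its members of even dimension. If $W'\supset W''$ are
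consecutive distinct members of even dimension, we call
$B=W'\cap W''^\perp$ a \emph{segment}. There are two kinds.
\begin{itemize}
\item The segment is \emph{plain} if no member lies strictly between $W'$ and
$W''$. Then $B$ is one of the $N_j$, and gives a factor $G(B)$ of $R$.
\item Otherwise the segment is \emph{pointed}. The members in between have a
common radical, spanned by a vector $r\in B$ on which the quadratic form is
$1$. The stabilizer of $r$ in $G(B)$ is $C_2\times\Sp(r^\perp/kr)$, where
$C_2$ is generated by the reflection in $r$ and the second factor lies in
$\Omega(B)$. The members in between induce a chain of nondegenerate subspaces
of $r^\perp/kr$, whose successive complements are spaces $N_j/kr$. So the
segment gives a factor $C_2\times\prod\Sp(N_j/kr)$.
\end{itemize}
By Witt's theorem each segment, with its part of the chain, occurs in exactly
two isometry classes, distinguished by $\ep(B)$. In the symplectic case
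$\dim V_1$ may be odd. There is then a remaining piece of odd dimension at the
top of the chain. It is unique up to isometry and gives a factor
$\prod\Sp(N_j/\rad N_j)$.

The dimensions and kinds of the segments depend only on $\pi$. We write
$b(\pi)$ for their number. In the orthogonal case $V_0$ is their orthogonal
sum, so $\ep(V)=\prod\ep(B)$.

Semilinear isometries of the chain also fix the vectors $r$. So the same
description holds for $\wh R$, as a product of marked groups. The sign
$\delta$ is trivial on all the symplectic factors. In the orthogonal case it
is the usual sign on each $\wh G(B)$, and is nontrivial on each $C_2$.

\section{Characters of the unipotent radical}\label{S-unip}
Fix a reduced pair with $\la\ne0$, so that $e\neq0$. Let $H$ be the quotient
of $U/U^{>2}_\la$ by $\ker e$. It is a central extension of $\g_1$ by $k$, and
we write $[a]$ for the central element corresponding to $a\in k$. We need the
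irreducible characters of $H$ over $\psi$, and the action of $\wh R$ on them.

For alternating $j\ge0$ let $Y_j=V_{1-j}\oplus V_{3-j}\oplus\dots\oplus
V_{j+1}$. Give it the quadratic form
$$Q^Y(y)=\sum_{i>0}\ip{y_i}{y_{-i}}+\sum_{i>1}\ip{xy_i}{y_{2-i}}+
\begin{cases}Q(y_0)&\text{(orthogonal case),}\\
E(y_1)&\text{(symplectic case).}\end{cases}$$
Its polar form is $\beta^Y(y,y')=\ip{y+xy}{y'}$. The radical consists of the
vectors $y=v+xv+\dots+x^jv$ with $v\in V_{j+1}$ and $x^{j+1}v=0$, and for
these $Q^Y(y)=Q_{j+1}(v)$. Hence $Q^Y$ is nonsingular, and $\beta^Y$ has a
radical exactly when $\dim V_{j+1}$ is odd.

Let $u$ and $v$ be homogeneous, of alternating and quadratic degree
respectively, with degrees adding up to $1$. Put
$$\tau(u,v)=1+u\cdot v+Q(v)\,u\otimes u\in U,$$
omitting the last term in the symplectic case. The rule
$(a\otimes b)(c\otimes d)=\ip{b}{c}\,a\otimes d$ gives the following
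identities in $H$. In the first two, $v'$ has the degree of $v$ and $u'$ has
the degree of $u$.
\begin{align*}
\tau(u,v)\tau(u,v')&=\tau(u,v+v'),\\
\tau(u,v)\tau(u',v)&=\tau(u+u',v)\cdot
\begin{cases}[\ip{xu}{u'}Q(v)]&\text{(orthogonal case),}\\
[\ip{u}{u'}\,e(v\otimes v)]&\text{(symplectic case),}\end{cases}\\
\tau(u,v)\tau(u',v')&=\tau(u',v')\tau(u,v)\,
[\ip{xu}{u'}\ip{v}{v'}+\ip{u}{u'}\ip{xv}{v'}].
\end{align*}
For $m\in N_j$ and $y\in Y_j$ define
$s(m,y)=\prod_{a=0}^j\tau(x^am,y_{1-j+2a})$. Now $\ip{x^am}{x^{a'}m'}$ is
$\beta_j(m,m')$ if $a+a'=j$, and zero otherwise. So the factors commute, and
\begin{equation}\label{E-rel}
\begin{gathered}
s(m,y)s(m,y')=s(m,y+y'),\qquad s(cm,y)=s(m,cy)\quad(c\in k),\\
s(m,y)s(m',y)=s(m+m',y)\,[\beta_j(m,m')Q^Y(y)].
\end{gathered}
\end{equation}
In the last formula, the two sums in $Q^Y$ come from moving the factors of
$s(m',y)$ next to the corresponding factors of $s(m,y)$. The commutator of
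$s(m,y)$ and $s(m',y')$ is $[\beta_j(m,m')\beta^Y(y,y')]$.

The part of $V$ in alternating degrees is the orthogonal sum of the $x$-stable
subspaces $\bigoplus_{a=0}^jx^aN_j$. Therefore $\g_1=\bigoplus_jN_j\otimes
Y_j$, and $H$ is the central product of the preimages $H_j$ of these summands.
An element $g\in\wh R$ conjugates $s(m,y)$ to $s(gm,gy)$.

Call an alternating $j$ \emph{degenerate} if $N_j\ne0$ and $\dim V_{j+1}$ is
odd.

\subsection*{Nondegenerate case}
If $j$ is not degenerate, the commutator form on $N_j\otimes Y_j$ is
nondegenerate. So $H_j$ has a unique irreducible character over $\psi$, of
degree $|N_j\otimes Y_j|^{1/2}$.

Let $\Lambda$ be a maximal isotropic subspace of $N_j$. By \eqref{E-rel}, the
elements $s(m,y)$ with $m\in\Lambda$ generate a complement to $k$ in the
preimage of $\Lambda\otimes Y_j$. Our character is induced from the linear
character that is $\psi$ on $k$ and trivial on this complement. That linear
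character is fixed by every element of $\wh R$ stabilizing $\Lambda$.

\subsection*{Degenerate case}
If $j$ is degenerate, let $r$ span the radical of $\beta^Y$, with $Q^Y(r)=1$.
The centre of $H_j$ consists of the elements $s(m,r)[a]$, and the irreducible
characters of $H_j$ over $\psi$ correspond to the characters of the centre
over $\psi$. By \eqref{E-rel}, each quadratic form $F$ on $N_j$ with polar
form $\beta_j$ gives such a character, namely
$$s(m,r)[a]\mapsto\psi(F(m)+a).$$
These characters are distinct and there are $|N_j|$ of them, so there are no
others. The correspondence is $\wh R$-equivariant.

Given $F$, put $s'(m,y)=s(m,y)[F(m)Q^Y(y)]$. This exchanges the roles of the
two variables: $s'$ is additive in $m$, and
$$s'(m,y)s'(m,y')=s'(m,y+y')\,[F(m)\beta^Y(y,y')].$$
Let $\Lambda$ be a maximal $\beta^Y$-isotropic subspace of $Y_j$. It contains
$r$. The elements $s'(m,y)$ with $y\in\Lambda$ generate a complement to $k$ in
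the preimage of $N_j\otimes\Lambda$. The character labelled by $F$ is induced
from the linear character that is $\psi$ on $k$ and trivial on this
complement. That linear character is fixed by every element of $\wh R$
stabilizing $F$ and $\Lambda$.

\bigskip
We conclude that the irreducible characters $\omega$ of $U$ over $\psi e$ are
labelled by families $(F_j)$, with $j$ running over the degenerate indices.
They all have the same defect.

\begin{lemma}\label{L-ext}
Each $\omega$ extends to $\wh R_\omega\ltimes U$.
\end{lemma}
\begin{proof}
The number of choices for each $\Lambda$ above is odd. So a Sylow $2$-subgroup
$P$ of $\wh R_\omega$ stabilizes one for every $j$. Then $\omega$ is induced
from a $P$-invariant linear character of a $P$-stable subgroup of $U$.
Extending this linear character trivially on $P$, and inducing, extends
$\omega$ to $PU$. For Sylow subgroups of odd order an extension exists by
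coprimality. The lemma follows from \cite[8.16, 11.31]{Is}.
\end{proof}

We call $\pi$ \emph{special} if no index is degenerate. Since $\dim V_{j+1}$
is the number of unpaired parts greater than $j+1$, this says that the paired
parts of $\pi$ occur in equal pairs $\pi_{2i-1}=\pi_{2i}$. This is the usual
notion \cite[Section 6.3]{CM}. For special $\pi$ we have
$2^{d(\omega)}=|U|/|\g_1|^{1/2}$. The dimensions of the $\g_r$ are those of
the Dynkin grading for the complex nilpotent orbit with partition $\pi$. Hence
$d(\omega)=f\Delta(\pi)$, where $\Delta(\pi)$ is half the dimension of that
orbit. By \cite[Corollary 6.1.4]{CM},
\begin{equation}\label{E-dim}
r_n-\Delta(\pi)=\tfrac12\sum_i(i-1)\pi_i\pm\tfrac14\#\{i:\pi_i\text{ odd}\}.
\end{equation}
Here $r_n$ is the number of positive roots. We have $r_n=n^2$ and the upper
sign in the symplectic case, and $r_n=n(n-1)$ and the lower sign in the
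orthogonal case.

For a symplectic space $N$, with $K=G(N)$, define
$$D'(N)=\sum_{F}\sum_\sigma(-1)^{|\sigma|}
\frac{z(\wh K_{F,\sigma})}{|K:K_{F,\sigma}|}.$$
Here $F$ runs over the quadratic forms polarizing to the given form, and
$\sigma$ over the flags of the symplectic space $N$. Combining
Lemmas~\ref{L-ss} and~\ref{L-ext} with (Z2), (Z3) and (Z1) gives the
following.

\begin{proposition}\label{P-term}
The term of \eqref{E-local} belonging to a reduced pair with $\la\neq0$ is
$T^{d(\omega)}$ times the product of the factors in Table~\ref{T-factors}. All
the spaces in the table have smaller dimension than $V$.
\end{proposition}

\begin{table}[ht]
\caption{Factors of a term in \eqref{E-local}}\label{T-factors}
\centering
\begin{tabular}{lll}\hline
Source & Factor of $R$ & Factor of the term\\\hline
plain segment $B$ & $G(B)$ & $D(B)$\\
pointed segment & $C_2$ & $2T$ if $\Phi=\Phi_1$, otherwise $0$\\
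$j$ quadratic, $\dim N_j$ odd & $\Sp(N_j/\rad N_j)$ & $D(N_j/\rad N_j)$\\
$j$ alternating, not degenerate & $\Sp(N_j)$ & $D(N_j)$\\
$j$ degenerate & $\Sp(N_j)$ & $D'(N_j)$\\\hline
\end{tabular}
\end{table}

The last factor can be expressed in terms of the others.

\begin{lemma}\label{L-deg}
If $\dim N=2m>0$, then $D'(N)=D^{\rm O}_m-4T\,D^{\rm Sp}_{m-1}$. The
superscripts indicate the orthogonal and symplectic cases, with the principal
test.
\end{lemma}
\begin{proof}
There are two orbits of forms $F$. Fix a form in one of them. We must sum over
flags of subspaces that are isotropic for the polar form. On such a subspace
$F$ is the square of a linear form, so its zeros form a subspace of
codimension at most one.

Consider first the flags that do not begin with a line on which $F\neq0$.
These are the chains in the poset of isotropic subspaces containing a
nontrivial zero of $F$. Passing to the subspace of zeros is an equivariant
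deformation retraction onto the poset of nonzero $F$-singular subspaces. By
Lemma~\ref{L-cancel}, these flags contribute the sum $D$ of the orthogonal
space $(N,F)$.

The lines $kr$ with $F(r)\ne0$ form one orbit, with stabilizer
$C_2\times\Sp(r^\perp/kr)$. The flags beginning with $kr$ correspond to the
flags of $r^\perp/kr$. So the remaining flags contribute
$-2T\,D^{\rm Sp}_{m-1}$. Now add over the two orbits.
\end{proof}

\section{Characters of Levi complements}\label{S-levi}
Put $t=T^{-f}$ and $\eta_j=X^jt^{j(j-1)/2}$, where $X$ is another
indeterminate. For a finite sequence of integers $\nu$, put
$$X^\nu=X^{\sum\nu_i}\,t^{\sum(i-1)\nu_i}.$$
If $\nu$ is a partition, then $X^\nu=\prod_j\eta_j^{\nu_j-\nu_{j+1}}$. Define
$$\mathcal G=\sum_{n\ge0}X^nt^{r_n}\sum_{\dim V=2n}\ep(V)^\kappa z(\wh G(V)),
\qquad
\mathcal A=\sum_{n\ge0}X^nt^{n(n-1)/2}z(\wh{\GL}_n(q)).$$
Here $\wh{\GL}_n(q)=\GL_n(q)\rtimes\Z/2f\Z$, with $\delta=1$, and the factor
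$\ep(V)^\kappa$ is omitted in the symplectic case. A flag is determined up to
$G$-conjugacy by its dimensions. Its Levi complement is a product of
$|\sigma|$ general linear groups and the isometry group of a space of the same
type as $V$. By (Z1),
\begin{equation}\label{E-quot}
\sum_{n\ge0}X^nt^{r_n}M_n=\mathcal G\sum_{l\ge0}(1-\mathcal A)^l
=\mathcal G/\mathcal A.
\end{equation}

Let $k_0$, of order $q_0$, be the subfield of $k$ fixed by
$a\mapsto a^{2^\ell}$. An irreducible character of $\GL_n(q)$ attaches a
partition to each eigenvalue in $\bar k^\times$. Record the columns of length
$j$ as the roots of a monic polynomial $p_j$ over $k$, with $p_j(0)\neq0$.
Then $n=\sum j\deg p_j$, and the $2$-part of the degree is $q^a$ with
$a=\sum\binom j2\deg p_j$. The character has $\Phi_1=1$ exactly when all the
$p_j$ have coefficients in $k_0$. Hence
\begin{equation}\label{E-gl}
\mathcal A=\prod_{j\ge1}\frac{1-\eta_j}{1-q_0\eta_j}.
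\end{equation}

For $\Sp(V)$ and $\Omega(V)$ we use the following facts, from \cite{L77} and
\cite[Theorem~3.3.22, Section~4.4, Theorem~4.5.11]{GM}. Since $q$ is even, the
centralizer of a semisimple element of the dual group is a Levi subgroup. The
Jordan decomposition of characters is thus given by Lusztig induction, and is
compatible with semilinear isometries. A character attaches a symbol to the
eigenvalue $1$, and a partition to every other pair of eigenvalues
$\{\zeta,\zeta^{-1}\}$. We record the partitions as before by polynomials
$p_j$ with $p_j(0)\ne0$, now with roots $\zeta+\zeta^{-1}$.

A symbol is a pair of sets of nonnegative integers, up to the usual shift.
List all its entries as $a_1\ge\dots\ge a_m$. Here $m$ is odd in the
symplectic case and even in the orthogonal case. A \emph{single} is an entry
that occurs only once. Put
$$\nu_i=a_i-\lfloor(m-i)/2\rfloor,\qquad
h=\lfloor\tfrac12\#\{\text{singles}\}\rfloor,\qquad a=\sum_i(i-1)\nu_i.$$
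The rank of the symbol is $\sum\nu_i$. In the symplectic case, there are $4^h$
unordered symbols with these entries. The corresponding unipotent degrees
have $2$-part $q^a/2^h$.

In the orthogonal case, an unordered symbol with $h>0$ gives a unipotent
degree with $2$-part $q^a/2^{h-1}$. Together with the $p_j$ it gives a
$G$-invariant character of $\Omega(V)$, and so two characters of $G$. A symbol
with $h=0$ gives $2$-part $q^a$. For $V\neq0$ it gives two characters of
$\Omega(V)$, which induce to one character $\chi=\chi\delta$ of $G$. Moving a
single to the other row of a symbol changes the type of $V$.

So in both cases, if we take all spaces $V$ together, the data $(a_i)$ and
$(p_j)$ give $4^h$ characters of the groups $G(V)$. Each of them satisfies
\begin{equation}\label{E-wt}
X^nt^{r_n}T^{d(\chi)}=T^hX^\nu\prod_j\eta_j^{\deg p_j}.
\end{equation}
Semilinear isometries fix all unipotent characters, except that the two
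attached to an orthogonal symbol with $h=0$ are permuted through $\delta$.

We need one more published result. \emph{Every irreducible character of
$\Omega(V)$ extends to its stabilizer in the group of semilinear isometries.}
If $\ep(V)=-1$, the quotient by $\Omega(V)$ is cyclic and there is nothing to
prove. If $\ep(V)=1$, this is \cite[Theorem~A]{S25} for $n\ge4$ and
\cite[Theorem~4.1]{CS} for $n=3$, as there are no diagonal automorphisms. For
$n\le2$ only $G$-invariant characters are in question. These are the trivial
character for $n=1$, and the characters $\theta\otimes\theta$ of
$\SL_2(q)\times\SL_2(q)$ for $n=2$, and they plainly extend.

It follows that $\Phi_1(\chi)=1$ exactly when all the $p_j$ have coefficients
in $k_0$. In the orthogonal case $\Phi_2(\chi)=\Phi_3(\chi)$, and this is $1$
exactly when in addition $h=0$.

\begin{proposition}\label{P-levi}
For the principal test,
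$$\sum_nX^nt^{r_n}M_n=\sum_{(a_i)}(4T)^hX^\nu,$$
summed over the lists of entries of symbols, up to shift. For any other test
there is a constant $c\in\{0,-q_0\}$ such that
$$\sum_nX^nt^{r_n}M_n=\prod_{j\text{ odd}}(1+c\eta_j)
\prod_{j\text{ even}}\frac1{1-\eta_j}.$$
\end{proposition}
\begin{proof}
For the principal test, the sum of \eqref{E-wt} over the $p_j$ produces the
factor \eqref{E-gl}, which cancels in \eqref{E-quot}.

For the other tests only $h=0$ contributes. This is clear unless
$\Phi=\Phi_1$ and $\kappa=1$. In that case the characters with given entries
and $h>0$ are divided equally between the two types. When $h=0$, the sequence
$\nu$ is an arbitrary partition with $\nu_{2i-1}=\nu_{2i}$. So the symbols
contribute $\prod_{j\text{ even}}(1-\eta_j)^{-1}$.

It remains to find the signs $\ep(V)$ and $\Phi_4(\chi)$ when $h=0$ and the
$p_j$ have coefficients in $k_0$. For a monic polynomial $p$ over $k_0$ with
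$p(0)\ne0$, put
$$\ep_0(p)=(-1)^{\Tr_{k_0/\F_2}(p'(0)/p(0))}.$$
This function is multiplicative. If $p$ is irreducible with root
$u=\zeta+\zeta^{-1}$, then $(\zeta/u)^2+\zeta/u=u^{-2}$. So $\ep_0(p)=-1$
exactly when $\zeta\notin k_0(u)$. Let $\mathcal I$ contain one element of each
pair $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne1$. It follows that $\ep_0(p)$ is
the parity of the number of roots of $p$ whose representative in $\mathcal I$
is moved out of $\mathcal I$ by $\zeta\mapsto\zeta^{q_0}$.

A constituent of $\chi$ on $\Omega(V)$ is Lusztig induced from the stabilizer
of a decomposition $V\otimes\bar k=\bigoplus V(\zeta)$. For $\zeta\ne1$,
$\dim V(\zeta)$ is the multiplicity of $\zeta+\zeta^{-1}$ as a root of
$\prod p_j^{\,j}$. The unipotent character at the eigenvalue $1$ selects a
family of maximal singular subspaces of $V(1)$. Adding
$\bigoplus_{\zeta\in\mathcal I}V(\zeta)$ gives a family in $V\otimes\bar k$,
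and this family distinguishes the two constituents. Replacing $\zeta$ by
$\zeta^{-1}$ in $\mathcal I$ changes the family exactly when $\dim V(\zeta)$
is odd.

An element $g$ with $\iota(g)=\ell$ permutes the families by $\delta(g)$. It
changes the labels $\zeta$ by a power of $\zeta\mapsto\zeta^{q_0}$ that
depends only on $\ell$. So $\Phi_4(\chi)$ is a power of
$\prod\ep_0(p_j)^j$, with exponent independent of $\chi$ and $V$. The same is
true of $\ep(V)$: apply this argument to $(1,f)\in\wh G$, which fixes all
characters and has sign $\ep(V)$.

Thus the sign in our test is either always $1$ or always
$\prod_{j\text{ odd}}\ep_0(p_j)$. In the first case the polynomials cancel
against \eqref{E-gl}, and $c=0$. In the second, note that
$$\sum_p\ep_0(p)\,\eta^{\deg p}=1-\eta,$$
because in degree at least two the coefficient $p'(0)$ is arbitrary. Division
by \eqref{E-gl} leaves $1-q_0\eta_j$ for each odd $j$.
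\end{proof}

\section{Solving the recursion}\label{S-solve}
We now rewrite Proposition~\ref{P-levi} as a sum over special partitions. For
the principal test put $w(\pi)=(4T)^{b(\pi)}$. For any other test put
$w(\pi)=c^{b(\pi)}$ if every segment of $\pi$ is plain of dimension two, and
$w(\pi)=0$ otherwise. The bijection in the next proof is Lusztig's
correspondence between families and special classes \cite[Chapter 13]{L84}.

\begin{lemma}\label{L-comb}
For every test, $M_n=\sum_\pi T^{f\Delta(\pi)}w(\pi)$, summed over the special
partitions of $2n$.
\end{lemma}
\begin{proof}
Represent the symbols of rank $n$ with a fixed number $m>2n$ of entries. Put
$g_i=a_i-a_{i+1}$. The only condition on a decreasing list of entries is that
no two consecutive $g_i$ vanish. Define $\pi^*_i=2\nu_i$ in the symplectic
case, and $\pi_i^*=2\nu_i+(-1)^i$ in the orthogonal case. In both cases
$\sum\pi_i^*=2n$ and
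$$\pi^*_i-\pi^*_{i+1}=\begin{cases}2g_i-2&\text{if $i$ is odd,}\\
2g_i&\text{if $i$ is even.}\end{cases}$$
Whenever $i$ is odd and $g_i=0$, replace
$(\pi_i^*,\pi_{i+1}^*)=(p-1,p+1)$ by $(p,p)$. Since $g_{i-1}$ and $g_{i+1}$
are then positive, the result is a partition $\pi$, padded with zeros. Its
paired parts are exactly those produced by these replacements, so it is
special. The steps can be reversed for any special partition, and we have a
bijection.

Each replacement lowers $\sum(i-1)\pi_i^*$ by $1$. If $o$ is the number of odd
parts of $\pi$, there are $o/2$ replacements in the symplectic case and
$(m-o)/2$ in the orthogonal case. Comparison with \eqref{E-dim} gives
$\sum(i-1)\nu_i=r_n-\Delta(\pi)$.

The positions of the singles are alternately odd and even, starting with an
odd one. So $h$ is the number of singles in even positions. For even $i$, the
entry $a_i$ is a single exactly when $\pi_i$ is an unpaired part and
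$\pi_i>\pi_{i+1}$. These positions correspond to the distinct nonzero members
of even dimension in the chain $(W_j)$. Hence $h=b(\pi)$, which proves the
lemma for the principal test.

In the orthogonal case, all segments are plain of dimension two exactly when
each odd part of $\pi$ occurs twice. Such a partition is special. Its pairs
$(2p,2p)$ and $(2p+1,2p+1)$ correspond to pairs $(p,p)$ and $(p+1,p)$ in
$\nu$. So $\nu$ runs over the partitions with $\nu_j-\nu_{j+1}\le1$ for all
odd $j$, and $b(\pi)$ is the number of odd $j$ for which equality holds.
Summing $c^{b(\pi)}X^\nu$ gives the product in Proposition~\ref{P-levi}.
\end{proof}

We can now evaluate Dade's sum.

\begin{theorem}\label{T-sum}
Let $\ell\in\Z/2f\Z$ be arbitrary. If $V$ is symplectic, then $D(V)=1$. If $V$
is orthogonal of dimension at least $4$, then $D(V)=2T$ for $\Phi=\Phi_1$, and
$D(V)=0$ for $\Phi=\Phi_2,\Phi_3,\Phi_4$.
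\end{theorem}
\begin{proof}
We prove that $D_n=w(1^{2n})$ by induction on $n$, for both cases and all
tests at once. In the symplectic case this says that $D_n=1$. In the
orthogonal case, with $n\ge1$, it says that $D_n=4T$ for the principal test.
For the other tests it says that $D_1=c$, and that $D_n=0$ for $n\ge2$. The
case $n=0$ is trivial.

Let $n\ge1$. Multiply \eqref{E-local} by $\ep(V)^\kappa$ and sum over $V$. The
terms with $\la=0$ give $D_n$. Fix $\pi\ne(1^{2n})$, and consider the reduced
pairs with this partition, using Proposition~\ref{P-term}.

If $\pi$ is not special, each term has a factor $D'(N_j)$. By
Lemma~\ref{L-deg} and induction, this factor is $4T-4T=0$.

Suppose that $\pi$ is special. All the symplectic factors equal $1$ by
induction. The pairs correspond to independent choices of a type for each
segment, and in the orthogonal case $\ep(V)$ is the product of these types. So
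the sum factors over the segments. A plain segment of dimension $2m$ gives the
orthogonal sum $D_m$, which is known by induction. A pointed segment gives
$2T+2T$ for the principal test, $2T-2T$ for the test $(\Phi_1,1)$, and $0$ for
the remaining tests. The total for $\pi$ is therefore
$T^{f\Delta(\pi)}w(\pi)$. Hence
$$M_n=D_n+\sum_{\pi\ne(1^{2n})\text{ special}}T^{f\Delta(\pi)}w(\pi).$$
Lemma~\ref{L-comb} now gives $D_n=w(1^{2n})$. Finally, the two values of
$\kappa$ separate the two orthogonal spaces of a given dimension.
\end{proof}

\section{The conjectures of Dade and Sp\"ath}\label{S-dade}
Let $S$ be $\Sp(V)$ with $n\ge3$, or $\Omega(V)$ with $n\ge4$. Let
$A=\wh G/\langle(1,f)\rangle$ be the group of semilinear isometries. Then
$S\le A\le\Aut(S)$, and $A/S$ is abelian. The only $2$-blocks of $S$ are the
principal block and the block of the Steinberg character.

A \emph{normal chain} $C$ of length $l$ is a chain $1=Q_0<\dots<Q_l$ of
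$2$-subgroups of $S$, each normal in $Q_l$. Consider the pairs $(C,\theta)$
where $\theta\in\Irr(S_C)$ has defect $d$ and its block induces to the
principal block of $S$. Let $\mathcal C^d_+$ and $\mathcal C^d_-$ be the sets
of such pairs with $C$ of even and odd length. The Character Triple Conjecture
\cite[Conjecture~6.3]{S17} asks for an $A$-equivariant bijection
$$\mathcal C^d_+/S\longrightarrow\mathcal C^d_-/S$$
under which the triples $(A_{C,\theta},S_C,\theta)$ are $S$-block isomorphic.
Since $C_A(S)=1$, this means the following for corresponding pairs
\cite[Definition~3.6]{S17}.
\begin{itemize}
\item[(i)] The two groups $A_{C,\theta}$ have the same image in $A/S$.
\item[(ii)] The two triples have associated projective representations with
the same factor set on this image.
\item[(iii)] For each pair, the centralizer in $SA_{C,\theta}$ of a defect
group of the block of $\theta$ lies in $A_{C,\theta}$.
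\item[(iv)] For $S\le J\le SA_{C,\theta}$, characters of the two groups $J_C$
that correspond under (ii) lie in blocks inducing to the same block of $J$.
\end{itemize}

\begin{theorem}\label{T-ctc}
Let $S$ be $\Sp_{2n}(2^f)$ with $n\ge3$, or $\Omega^\pm_{2n}(2^f)$ with
$n\ge4$. Then the Character Triple Conjecture holds for $S\trianglelefteq A$
at the prime $2$, for every defect $d$.
\end{theorem}
\begin{proof}
We first show that the conditions on blocks hold automatically. By the
Borel--Tits theorem, the normalizer in $A$ of a nontrivial $2$-subgroup of $S$
has a $2$-group as its generalized Fitting subgroup
\cite[Corollary~3.1.4]{GLS}. This property passes to $2$-local subgroups and
to normal subgroups. So it holds for $J_C$ whenever $S\le J\le A$ and $C$ has
positive length. Such a group has only its principal block, which induces to
the principal block of $J$.

Let $P$ be a Sylow $2$-subgroup of $S$. A block of $J$ covering the principal
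block of $S$ has a defect group containing $P$. It is therefore induced from
$N_J(P)$, and so is principal. This gives (iv). A Sylow $2$-subgroup of $S_C$
containing $Q_l$ is a defect group for $\theta$. Its centralizer stabilizes
$C$, and this gives (iii). We also see that $\mathcal C^0_\pm$ are empty, and
that for $d>0$ every pair of defect $d$ belongs to $\mathcal C^d_\pm$.

Attach to each $S$-orbit of pairs its \emph{kind}: the stabilizer of the orbit
in $A/S$, together with whether $\theta$ extends to $A_{C,\theta}$. The group
$A/S$ is cyclic or of the form $C_2\times C_f$. So its subgroups have Schur
multipliers of order at most two, and orbits of the same kind satisfy (i) and
(ii). The orbits of a given kind form an $A/S$-set in which all points have
the same stabilizer. It is thus enough to show, for $d>0$, that the number of
orbits of each kind is zero when they are counted with the sign $(-1)^l$.

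This signed number is a sum over chains of $(-1)^l$ times a function of $A_C$.
The complex of normal chains is $A$-homotopy equivalent to the building of $S$
\cite{Qu,TW}. The complex of flags is that building or a subdivision of it. By
Lemma~\ref{L-cancel}, we may replace the pairs $(C,\theta)$ by pairs
$(\sigma,\theta)$, where $\sigma$ is a flag and $\theta\in\Irr(S_\sigma)$.

In the symplectic case, the coefficient of $T^d$ in $D(V)$ is the signed number
of orbits of defect $d$ fixed by $\ell$. It vanishes by Theorem~\ref{T-sum}.
Since $A/S$ is cyclic, descending induction on the stabilizer finishes the
proof.

In the orthogonal case, identify $\wh G/S$ with $\{\pm1\}\times\Z/2f\Z$ by
$(\delta,\iota)$, and put $\gamma=(-1,0)$. The two extensions of the Steinberg
character to $G$ are $\wh G$-invariant and have defect $1$. They account for
the whole of $D(V)$ in Theorem~\ref{T-sum}. So, once they are omitted, each of
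$\Phi_1,\dots,\Phi_4$ has signed sum zero over the $G$-orbits of pairs
$(\sigma,\chi)$ of any given defect. There are two sorts of $S$-orbits.

An orbit of defect $d$ not fixed by $\gamma$, together with its image under
$\gamma$, corresponds to one $G$-orbit $(\sigma,\chi)$ of defect $d$ with
$\chi=\chi\delta$. This includes the case $G_\sigma=S_\sigma$. By the
definition of $\Phi_4$, the orbit is fixed by $(\pm1,\ell)$ exactly when
$\Phi_4(\chi)=\pm1$. Using $\Phi_3\pm\Phi_4$, we see that the signed number of
these orbits fixed by any given element is zero. Their stabilizers are cyclic,
so $\theta$ extends, and descending induction applies as before.

An orbit of defect $d$ fixed by $\gamma$ corresponds to two $G$-orbits
$(\sigma,\chi)$ and $(\sigma,\chi\delta)$ of defect $d+1$, where $\chi$
extends $\theta$. Its stabilizer has the form $\{\pm1\}\times Z$ with $Z$
cyclic. The action on $\{\chi,\chi\delta\}$ gives a homomorphism
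$\xi:Z\to\{\pm1\}$. As $A/G$ is cyclic, $\theta$ extends to
$A_{\sigma,\theta}$ exactly when $\xi=1$. The function $\Phi_1-\Phi_3$ detects
these orbits when $\ell\in Z$ and $\xi(\ell)=1$. The function $\Phi_2-\Phi_3$
detects them when $\ell\in Z$ and $\xi(\ell)=-1$. Both have signed sum zero.
By descending induction on $Z$, taking for $\ell$ a generator, the signed
number of orbits with any given $(Z,\xi)$ is zero.
\end{proof}

\begin{corollary}\label{C-ord}
Dade's ordinary conjecture holds at the prime $2$ for $\Sp_{2n}(2^f)$ with
$n\ge3$, and for $\Omega^\pm_{2n}(2^f)$ with $n\ge4$.
\end{corollary}
\begin{proof}
This is the equality $|\mathcal C^d_+/S|=|\mathcal C^d_-/S|$.
\end{proof}

\begin{corollary}\label{C-ind}
The inductive condition for Dade's conjecture holds at the prime $2$ for
$\Sp_{2n}(2^f)$ with $n\ge3$ and $(n,f)\ne(3,1)$, for $\Omega^-_{2n}(2^f)$
with $n\ge4$, and for $\Omega^+_{2n}(2^f)$ with $n\ge5$.
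\end{corollary}
\begin{proof}
These groups have trivial Schur multiplier, and $A=\Aut(S)$
\cite[Sections~2.5 and~6.1]{GLS}. So the inductive condition
\cite[Definition~6.7]{S17} is the Character Triple Conjecture for
$S\trianglelefteq S\rtimes\Aut(S)$. Block isomorphism of triples depends only
on the automorphisms induced on $S$ \cite[Theorem~5.3]{S17}, so
Theorem~\ref{T-ctc} applies.
\end{proof}

We have not treated the triality automorphisms of $\Omega_8^+(2^f)$, or the
exceptional covering groups of $\Sp_6(2)$ and $\Omega_8^+(2)$. This is the
only reason for the exclusions in Corollary~\ref{C-ind}.

\section{The group $\Sp_4(q)$}\label{S-sp4}
We end with the first example containing a nonspecial partition. Let $V$ be
symplectic of dimension four, and take $\ell=0$, so that all characters are
counted.

The partition $(4)$ has $R=1$ and contributes $T^{4f}$. The partition $(2,2)$
has one plain segment. The two groups $R$ are dihedral, of orders $2(q-1)$ and
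$2(q+1)$, and their sums $D$ are $2T-q/2$ and $2T+q/2$. So this partition
contributes $4T^{3f+1}$.

For the nonspecial partition $(2,1,1)$, we have $R=\Sp_2(q)$ and $U$ is
abelian of order $q^3$. The $q^2$ characters of $U$ over $\psi e$ correspond
to quadratic forms on a plane, and their stabilizers are the same two dihedral
groups. These again give $4T^{3f+1}$, but the lines on which the forms do not
vanish give $-4T^{3f+1}$. Thus
$$M(V)=D(V)+4T^{3f+1}+T^{4f}.$$

We can also read $M(V)$ from Enomoto's character table \cite{En}. The group
$\Sp_4(q)$ has $q^2$ semisimple characters, four unipotent characters whose
degree has $2$-part $q/2$, a further $2(q-1)$ characters whose degree has
$2$-part $q$, and the Steinberg character. Each of the two maximal Levi
complements has $q(q-1)$ characters of odd degree and $q-1$ of degree $q$. The
torus has $(q-1)^2$ characters. So
$$M(V)=\bigl(q^2-2q(q-1)+(q-1)^2\bigr)T^{4f}+4T^{3f+1}+1
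=T^{4f}+4T^{3f+1}+1,$$
and $D(V)=1$. This is the identity \eqref{E-dade} for $\Sp_4(q)$, obtained by
An, Himstedt and Huang \cite{AHH} from the character tables of the parabolic
subgroups.

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~S. Brown.
\newblock {\em Buildings: theory and applications}.
\newblock Springer, New York, 2008.

\bibitem{AHH} J.~An, F.~Himstedt, and S.-C. Huang.
\newblock Dade's invariant conjecture for the symplectic group $\Sp_4(2^n)$
and the special unitary group ${\rm SU}_4(2^{2n})$ in defining characteristic.
\newblock {\em Comm. Algebra}, 38:2364--2403, 2010.

\bibitem{Ca} M.~Cabanes.
\newblock Brauer morphism between modular Hecke algebras.
\newblock {\em J. Algebra}, 115:1--31, 1988.

\bibitem{CS} M.~Cabanes and B.~Sp\"ath.
\newblock Equivariant character correspondences and inductive McKay condition
for type A.
\newblock {\em J. Reine Angew. Math.}, 728:153--194, 2017.

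\bibitem{CP} M.~C. Clarke and A.~Premet.
\newblock The Hesselink stratification of nullcones and base change.
\newblock {\em Invent. Math.}, 191:631--669, 2013.

\bibitem{CM} D.~H. Collingwood and W.~M. McGovern.
\newblock {\em Nilpotent orbits in semisimple Lie algebras}.
\newblock Van Nostrand Reinhold, New York, 1993.

\bibitem{Da} E.~C. Dade.
\newblock Counting characters in blocks, I.
\newblock {\em Invent. Math.}, 109:187--210, 1992.

\bibitem{En} H.~Enomoto.
\newblock The characters of the finite symplectic group $\Sp(4,q)$, $q=2^f$.
\newblock {\em Osaka J. Math.}, 9:75--94, 1972.

\bibitem{Ev} A.~Evseev.
\newblock Conjugacy classes in parabolic subgroups of general linear groups.
\newblock arXiv:0801.3178, 2008.

\bibitem{Ge} M.~Geck.
\newblock Generalised Gelfand--Graev representations in bad characteristic?
\newblock {\em Transform. Groups}, 26:305--326, 2021.

\bibitem{GM} M.~Geck and G.~Malle.
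\newblock {\em The character theory of finite groups of Lie type: a guided
tour}.
\newblock Cambridge Univ. Press, Cambridge, 2020.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, and R.~Solomon.
\newblock {\em The classification of the finite simple groups, Number 3}.
\newblock Amer. Math. Soc., Providence, R.I., 1998.

\bibitem{HH} F.~Himstedt and S.-C. Huang.
\newblock Dade's invariant conjecture for the Ree groups ${}^2F_4(q^2)$ in
defining characteristic.
\newblock arXiv:1003.1337, 2010.

\bibitem{Is} I.~M. Isaacs.
\newblock {\em Character theory of finite groups}.
\newblock Academic Press, New York, 1976.

\bibitem{Ka} N.~Kawanaka.
\newblock Generalized Gelfand--Graev representations and Ennola duality.
\newblock In {\em Algebraic groups and related topics}, Adv. Stud. Pure Math.
6, pages 175--206. North-Holland, Amsterdam, 1985.

\bibitem{Ke} G.~R. Kempf.
\newblock Instability in invariant theory.
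\newblock {\em Ann. of Math. (2)}, 108:299--316, 1978.

\bibitem{KR} R.~Kn\"orr and G.~R. Robinson.
\newblock Some remarks on a conjecture of Alperin.
\newblock {\em J. London Math. Soc. (2)}, 39:48--60, 1989.

\bibitem{Ku} C.~Ku.
\newblock {\em Dade's ordinary conjecture for the finite unitary groups in the
defining characteristic}.
\newblock Ph.D. thesis, California Institute of Technology, 1999.

\bibitem{L77} G.~Lusztig.
\newblock Irreducible representations of finite classical groups.
\newblock {\em Invent. Math.}, 43:125--175, 1977.

\bibitem{L84} G.~Lusztig.
\newblock {\em Characters of reductive groups over a finite field}.
\newblock Princeton Univ. Press, Princeton, 1984.

\bibitem{L10} G.~Lusztig.
\newblock Unipotent elements in small characteristic, IV.
\newblock {\em Transform. Groups}, 15:921--936, 2010.

\bibitem{Mu} S.~H. Murray.
\newblock Conjugacy classes in maximal parabolic subgroups of general linear
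groups.
\newblock arXiv:math/0001031, 2000.

\bibitem{OU} J.~B. Olsson and K.~Uno.
\newblock Dade's conjecture for general linear groups in the defining
characteristic.
\newblock {\em Proc. London Math. Soc. (3)}, 72:359--384, 1996.

\bibitem{OA} OpenAI.
\newblock The blockwise Alperin weight conjecture.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Qu} D.~Quillen.
\newblock Homotopy properties of the poset of nontrivial $p$-subgroups of a
group.
\newblock {\em Adv. Math.}, 28:101--128, 1978.

\bibitem{S13} B.~Sp\"ath.
\newblock A reduction theorem for the Alperin--McKay conjecture.
\newblock {\em J. Reine Angew. Math.}, 680:153--189, 2013.

\bibitem{S17} B.~Sp\"ath.
\newblock A reduction theorem for Dade's projective conjecture.
\newblock {\em J. Eur. Math. Soc.}, 19:1071--1126, 2017.

\bibitem{S25} B.~Sp\"ath.
\newblock Extensions of characters in type D and the inductive McKay
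condition, II.
\newblock {\em Invent. Math.}, 242:45--122, 2025.

\bibitem{Su} H.~Sukizaki.
\newblock Dade's conjecture for special linear groups in the defining
characteristic.
\newblock {\em J. Algebra}, 220:261--283, 1999.

\bibitem{TW} J.~Th\'evenaz and P.~J. Webb.
\newblock Homotopy equivalence of posets with a group action.
\newblock {\em J. Combin. Theory Ser. A}, 56:173--181, 1991.

\end{thebibliography}

\end{document}
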